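\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}[thm]{Condition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\renewcommand{\Re}{\operatorname{Re}}

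\title[The mean value theorem for toric periods]
{A short proof of the explicit mean value theorem for toric periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Suzuki and Wakatsuki determined the mean square of the toric periods of a cusp form on a quaternion algebra over a number field.
We give a short proof of their theorem which needs no prehomogeneous zeta function.
A product of two of Zagier's local factors attaches to every non-zero $S$-integer an $L$-series with a functional equation and a non-negative central value.
One Poisson summation gives the mean of these values, and positivity removes the square factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Suzuki and Wakatsuki \cite{SW2}.
We begin with the objects that it concerns.

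Let $D$ be a quaternion algebra over a number field $F$ with adele ring $\A$, and write $PD^\times$ for $D^\times$ modulo its center.
Let $\pi=\otimes_v\pi_v$ be an infinite-dimensional irreducible cuspidal automorphic representation of $PD_\A^\times$, and let $\phi=\otimes_v\phi_v\in\pi$.
A quadratic \'etale subalgebra $E\subset D$, with quadratic character $\eta_E$, gives the \emph{toric period}
    \[
    \cP_E(\phi)=\int_{\A^\times E^\times\backslash\A_E^\times}\phi(h)\dd h .
    \]
Waldspurger's formula \cite{Wal} expresses $|\cP_E(\phi)|^2$ through $L(\frac12,\pi)L(\frac12,\pi\otimes\eta_E)$ and a product $\alpha_{E,S}(\phi)=\prod_{v\in S}\alpha_{E_v}(\phi_v,\phi_v)$ of local periods over a finite set $S$ of places.
The problem is to average over $E$.

\subsection{Main results}

Take $S$ as in Condition \ref{cond} below.
For $v\in S$, fix a quadratic \'etale subalgebra $\cE_v\subset D_v$ with $\alpha_{\cE_v}(\phi_v,\phi_v)\neq0$.
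We average over the set $X(D,\cE_S)$ of those $E$, up to isomorphism, which have these completions.
They are ordered by the norm $N(\ff_E^S)$ of the prime-to-$S$ part of the conductor of $\eta_E$.
The remaining notation is that of \cite{SW2} and is recalled in \S\,\ref{sec:prelim}.

\begin{thm}[The case $t=1$ of Theorem \ref{thm:main}]
As $x\to\infty$, the quantity
    \[
    x^{-1}\sum_{\substack{E\in X(D,\cE_S)\\ N(\ff_E^S)<x}}
    L(1,\eta_E)^2\,\alpha_{E,S}(\phi)^{-1}|\cP_E(\phi)|^2
    \]
converges to
    \[
    L(\tfrac12,\pi)\,\frac{2c_F^2}{|\Delta_F|^{\frac12}}
    \prod_{v\in S}\frac{L(1,\eta_{\cE_v})}{2c_vL(\frac12,\pi_v)}
    \prod_{v\notin S}\left\{1-q_v^{-3}-\frac{q_v-1}{q_v+1}q_v^{-3}\lambda_v^2\right\}.
    \]
\end{thm}

We derive this from a mean value formula for $L(\frac12,\pi\otimes\eta_E)$, Theorem \ref{thm:L}, which we prove directly.
There is no restriction on the number field or on the local components of $\pi$.

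\subsection{Methods and related works}

Up to squares of units, the algebras $E$ correspond to square-free $S$-integers $d$.
Poisson summation, however, requires a sum over all $d$.
We therefore extend $L^S(s,\pi\otimes\eta_E)$ to a series $L(d,s)$ defined for every $d\neq0$.
Its Euler factor is the product of two copies of the Euler factor of Zagier's $L$-series \cite{Zag}, one for each Satake parameter.
A two-term recursion then shows that the $\fn$-th coefficient is periodic in $d$ modulo $\fn$, that the functional equation has the same shape for all $d$, and that the central value is $L^S(\frac12,\pi\otimes\eta_E)$ times the square of a real number.

After Poisson summation, the zero frequency is exactly $L^S(2s,\pi,\Ad)/\zeta_F^S(2s+1)$.
The other frequencies are made of quadratic twists of $L(s,\pi)$, and any polynomial bound for these suffices.
Since all terms are non-negative, we can return to square-free $d$ by letting $S$ grow, and no estimate has to be uniform in $S$.

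The proof in \cite{SW2} rests on the prehomogeneous zeta function of the space $D\oplus D$.
It needs the principal part and the explicit formula of that function from \cite{SW1}, the continuation of the local zeta integrals, an evaluation of local densities at finite, real and complex places, and the bound of Blomer and Brumley \cite{BB}.
None of this is used here.
Besides Tate's thesis and the reciprocity law for Gauss sums, Theorem \ref{thm:L} uses only the three facts on individual $L$-functions listed in \S\,\ref{sec:L}.
The passage to periods uses Waldspurger's formula and the local theorem of Tunnell and Saito.
The step that we keep from \cite{SW2} is the enlargement of $S$, which is the filtering process of Datskovsky and Wright \cite{DW}.

The other ideas also have precedents.
Over $\Q$, the first moment of quadratic twists was computed from the approximate functional equation and Poisson summation by Iwaniec \cite{Iwa} (for derivatives), Radziwi\l\l\ and Soundararajan \cite{RS}, and Shen \cite{Shen}.
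Our treatment of the dual sum as a twisted $L$-function follows Soundararajan \cite{Sou} and \cite{RS}.
These works detect square-free numbers with the M\"obius function, which calls for uniform estimates and a large sieve inequality.
In return they obtain error terms, which we do not.
Poisson summation was applied to Zagier's series, for another purpose, by Altu\u{g} \cite{Alt}.

Correction factors at non-square-free $d$ are central to the theory of double Dirichlet series.
See Friedberg and Hoffstein \cite{FH} and Li \cite{Li} for $\GL_2$ over number fields, and \cite{BFH}, \cite{KL} for $\GL_3$.
There the series is continued by means of metaplectic Eisenstein series, or by a group of functional equations and Hartogs' principle.
We need neither.
Finally, our weights at the central point are the squares of the factors in the Hecke relations for coefficients of half-integral weight.
Thus Theorem \ref{thm:weighted} is a counterpart of the Rankin--Selberg mean value used by Kohnen and Zagier \cite{KZ}.
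It is proved without the formula relating such coefficients to $L$-values, for which see \cite{Qiu}.
The contribution of this note is the choice of the local factor and the short route that this choice allows.

\subsection{Organization of the paper}

Section \ref{sec:mvf} collects the quoted results and states the two mean value theorems.
Section \ref{sec:series} constructs $L(d,s)$ and studies the Fourier transforms of its coefficients.
Section \ref{sec:proof} contains the averaging and the filtering.

\section{Mean value theorems}\label{sec:mvf}

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Number fields}

At a finite place $v$ we have the ring of integers $\fo_v$, a uniformizer $\varpi_v$ and the residue cardinality $q_v$, and we put $c_v=(1-q_v^{-1})^{-1}$.
At an infinite place we put $c_v=1$.
The measure $\mathrm{d}x_v$ on $F_v$ gives $\fo_v$ volume $1$ if $v$ is finite.
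It is the Lebesgue measure if $v$ is real, and twice the Lebesgue measure if $v$ is complex.
Put $\mathrm{d}^\times x_v=c_v|x_v|_v^{-1}\mathrm{d}x_v$.

Global zeta and $L$-functions are products over all places, and a superscript $S$ omits the factors in $S$.
We write $\Delta_F$ for the discriminant of $F$ and $c_F$ for the residue at $s=1$ of the finite part of $\zeta_F(s)$.
A quadratic character is allowed to be trivial.

\subsubsection{Automorphic $L$-functions}\label{sec:L}

The $L$-factors and $\epsilon$-factors of $\pi$ are those of its Jacquet--Langlands transfer, which is a cuspidal representation of $\PGL_2(\A)$.
Let $S$ be a finite set containing the infinite places, the dyadic places, and the places where $D$ or $\pi$ ramifies.
For $v\notin S$, let $\alpha_v^{\pm1}$ be the Satake parameters and put $\lambda_v=q_v^{1/2}(\alpha_v+\alpha_v^{-1})\in\R$.
We quote three facts, in which $\chi$ is a quadratic Hecke character.

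\begin{itemize}
\item[(L1)] (\cite[Theorem 11.1]{JL})
The function $L(s,\pi\otimes\chi)$ is entire and bounded in vertical strips, and its local factors have no pole in $\Re(s)\geq\frac12$.
If $C_\chi$ is $|\Delta_F|^2$ times the norm of the conductor of $\pi\otimes\chi$, then
    \[
    L(\tfrac12+z,\pi\otimes\chi)=\epsilon(\tfrac12,\pi\otimes\chi)\,C_\chi^{-z}\,L(\tfrac12-z,\pi\otimes\chi).
    \]
By the Phragm\'en--Lindel\"of principle, the finite part of $L(s,\pi\otimes\chi)$ is therefore $\ll(C_\chi|s|)^{O(1)}$ for $\frac12\leq\Re(s)\leq2$.
\item[(L2)] (\cite[\S\,9]{GJ})
The function $L^S(s,\pi,\Ad)$ is entire and has polynomial growth in vertical strips.
For $v\notin S$ we have $|\alpha_v|^{\pm1}\leq q_v^{1/4}$.
\item[(L3)] (\cite{Guo}) We have $L(\frac12,\pi\otimes\chi)\geq0$.
\end{itemize}

Given a tuple $\cE_S=(\cE_v)_{v\in S}$ of quadratic \'etale algebras, let $X(\cE_S)$ be the set of isomorphism classes of quadratic \'etale $F$-algebras $E$ with $E_v\simeq\cE_v$ for all $v\in S$.
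At $v\notin S$, the principal series $\pi_v\otimes\eta_{E_v}$ has root number $\eta_{E_v}(-1)$ and conductor $\ff_{E_v}^2$, where $\ff_{E_v}$ is the conductor of $\eta_{E_v}$.
Since $\prod_v\eta_{E_v}(-1)=1$, every $E\in X(\cE_S)$ satisfies
    \begin{equation}\label{eq:sign}
    \epsilon(\tfrac12,\pi\otimes\eta_E)=\epsilon(\cE_S):=\prod_{v\in S}\eta_{\cE_v}(-1)\,\epsilon(\tfrac12,\pi_v\otimes\eta_{\cE_v}),
    \qquad C_{\eta_E}=Q^2N(\ff_E^S)^2,
    \end{equation}
with $Q>0$ independent of $E$.
The sign $\epsilon(\cE_S)$ does not change when $\cE_S$ is extended to a larger set of places.

As in \cite{SW2}, put
    \[
    \kappa_{\cE_v}(\pi_v)=\frac{\zeta_{F_v}(2)L(\frac12,\pi_v\otimes\eta_{\cE_v})}{2c_vL(1,\pi_v,\Ad)}.
    \]
Let $v\notin S$, $a=1+q_v^{-1}$ and $b=q_v^{-1}\lambda_v$. Then
    \begin{equation}\label{eq:ab}
    \frac{\zeta_{F_v}(2)}{L(1,\pi_v,\Ad)}=\frac{a^2-b^2}{a},\qquad
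    L(\tfrac12,\pi_v\otimes\eta_{\cE_v})=\frac1{a-b},\ \frac1{a+b},\ 1,\ 1
    \end{equation}
for the split algebra, the unramified field and the two ramified fields, respectively.
Summing over these four algebras gives
    \begin{equation}\label{eq:euler}
    \sum_{\cE_v}\frac{\kappa_{\cE_v}(\pi_v)}{N(\ff_{\cE_v})}
    =(1-q_v^{-1})\Bigl(1+\frac{a^2-b^2}{q_va}\Bigr)
    =1-q_v^{-3}-\frac{q_v-1}{q_v+1}q_v^{-3}\lambda_v^2 .
    \end{equation}
By (L2) this is $1+O(q_v^{-3/2})$, so the product over $v\notin S$ converges.

\subsubsection{Toric periods}

We use the normalizations of \cite{SW2}.
The Petersson product $\langle\cdot,\cdot\rangle=\prod_v\langle\cdot,\cdot\rangle_v$ is taken for the invariant measure of total volume $c_F^{-1}$ on $PD^\times\backslash PD_\A^\times$.
The period $\cP_E$ is taken for the Tamagawa measure $\mathrm{d}h$.

Write a quadratic \'etale subalgebra of $D_v$ as $\cE_v=F_v+F_v\delta$ with $\delta$ of trace zero.
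For the completions of a global algebra $E$, one element $\delta=\delta_E\in E$ is used at all places.
In the coordinates $x+y\delta$, give $\cE_v^\times$ the measure
$\mathrm{d}h_{\cE_v}=c_vL(1,\eta_{\cE_v})|x^2-\delta^2y^2|_v^{-1}\mathrm{d}x\dd y$.
Let $\mathrm{d}h_v$ be its quotient by $\mathrm{d}^\times x_v$, and put
    \begin{gather*}
    \alpha_{\cE_v}(\phi_v,\phi_v)=\int_{F_v^\times\backslash\cE_v^\times}\langle\pi_v(h_v)\phi_v,\phi_v\rangle_v\dd h_v,\\
    \alpha^\#_{\cE_v}(\phi_v,\phi_v)=\frac{L(1,\pi_v,\Ad)L(1,\eta_{\cE_v})}{\zeta_{F_v}(2)L(\frac12,\pi_v)L(\frac12,\pi_v\otimes\eta_{\cE_v})}\,\alpha_{\cE_v}(\phi_v,\phi_v).
    \end{gather*}
Let $X(D)$ contain one quadratic \'etale subalgebra of $D$ from each isomorphism class.
The hypothesis of \cite{SW2} on $S$ is the following.

\begin{condition}\label{cond}
The set $S$ is as in \S\,\ref{sec:L}, and for $v\notin S$ the vector $\phi_v$ has norm $1$ and is fixed by $K_v=\PGL_2(\fo_v)$.
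All but finitely many $E\in X(D)$ have the property that, for every $v\notin S$, $\delta_E^2\in\fo_v\setminus\varpi_v^2\fo_v$ and the maximal compact subgroup $\fo_{E,v}^\times$ of $E_v^\times$ maps into $K_v$.
\end{condition}

Finitely many terms do not affect our limits.
In dealing with periods we therefore discard the exceptional $E$, and also $E=F\times F$.

\begin{lem}\label{lem:Wald}
Under Condition \ref{cond},
    \begin{multline*}
    L(1,\eta_E)^2|\cP_E(\phi)|^2
    =\alpha_{E,S}(\phi)\,\frac{c_F}{|\Delta_F|^{\frac12}}\,
    \frac{\zeta_F(2)L(\frac12,\pi)L(\frac12,\pi\otimes\eta_E)}{L(1,\pi,\Ad)}\\
    \times\prod_{v\in S}\frac{L(1,\eta_{E_v})}{2c_v\,\kappa_{E_v}(\pi_v)L(\frac12,\pi_v)}.
    \end{multline*}
\end{lem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_{\mathrm{Tam}}=2c_F\langle\cdot,\cdot\rangle$ be the Petersson product for the Tamagawa measure, which has volume $2$.
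Write $\mathrm{d}h=C_0\prod_v\mathrm{d}h_v$.
Waldspurger's formula (\cite{Wal}; see \cite[\S\,6]{II} or \cite[(2.1)]{CST} for the constant) states that
    \[
    \frac{|\cP_E(\phi)|^2}{\langle\phi,\phi\rangle_{\mathrm{Tam}}}
    =\frac{C_0}{2}\,\frac{\zeta_F(2)L(\frac12,\pi)L(\frac12,\pi\otimes\eta_E)}{L(1,\pi,\Ad)L(1,\eta_E)}
    \prod_v\frac{\alpha^\#_{E_v}(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle_v}.
    \]
The Tamagawa measures on $\A_E^\times$ and $\A^\times$ are $(c_FL(1,\eta_E)|\Delta_F|)^{-1}\prod_v\mathrm{d}h_{E_v}$ and $(c_F|\Delta_F|^{1/2})^{-1}\prod_v\mathrm{d}^\times x_v$.
Hence $C_0^{-1}=|\Delta_F|^{1/2}L(1,\eta_E)$.

It remains to see that $\alpha^\#_{E_v}(\phi_v,\phi_v)=1$ for $v\notin S$.
Here $\fo_{E,v}=\fo_v+\fo_v\delta_E$, so the image of $\fo_{E,v}^\times$ in $F_v^\times\backslash E_v^\times$ has volume $1$.
If $\eta_{E_v}$ is unramified, the claim is the unramified computation \cite[Lemmes 2, 3]{Wal}.
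Otherwise this image has two cosets, represented by $1$ and $\delta_E$.
The matrix $\delta_E$ is integral, because $1+\delta_E\in\GL_2(\fo_v)$, and its determinant is a uniformizer.
So it lies in the double coset of the Hecke operator of degree $q_v+1$, whose eigenvalue on $\phi_v$ is $\lambda_v$.
Thus $\alpha_{E_v}(\phi_v,\phi_v)=1+\lambda_v/(q_v+1)=(a+b)/a$, and \eqref{eq:ab} gives the claim.
\end{proof}

\subsection{Mean value theorem for toric periods}

Suppose that $\cE_v\subset D_v$ and $\alpha_{\cE_v}(\phi_v,\phi_v)\neq0$ for all $v\in S$.
Let $X(D,\cE_S)$ consist of the $E\in X(D)$ whose class is in $X(\cE_S)$.
By Lemma \ref{lem:Wald}, the quotient $\alpha_{E,S}(\phi)^{-1}|\cP_E(\phi)|^2$ does not depend on $(\phi_v)_{v\in S}$ as long as $\alpha_{E,S}(\phi)\neq0$.
When $\alpha_{E,S}(\phi)=0$ we follow \cite{SW2} and give it the value prescribed by Waldspurger's formula.
Since $E_v$ is conjugate to $\cE_v$, this is the actual value of the quotient at a translate of $\phi$.
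In particular it is $0$ if $\cP_E$ vanishes identically on $\pi$.

\begin{thm}[{\cite[Theorem 5]{SW2}}]\label{thm:main}
Assume Condition \ref{cond}, and let $\cE_S$ be as above.
For every $t>0$,
    \begin{multline*}
    \lim_{x\to\infty}x^{-t}\sum_{\substack{E\in X(D,\cE_S)\\ N(\ff_E^S)<x}}
    N(\ff_E^S)^{t-1}L(1,\eta_E)^2\,\alpha_{E,S}(\phi)^{-1}|\cP_E(\phi)|^2\\
    =L(\tfrac12,\pi)\,\frac{2c_F^2}{t\,|\Delta_F|^{\frac12}}
    \prod_{v\in S}\frac{L(1,\eta_{\cE_v})}{2c_vL(\frac12,\pi_v)}
    \prod_{v\notin S}\left\{1-q_v^{-3}-\frac{q_v-1}{q_v+1}q_v^{-3}\lambda_v^2\right\}.
    \end{multline*}
\end{thm}

For the statement on $L$-values, put
    \begin{gather*}
    \cN(\cE_S,x)=\sum_{E\in X(\cE_S),\ N(\ff_E^S)<x}L(\tfrac12,\pi\otimes\eta_E),\\
    \fC(\cE_S)=2c_F\,\frac{L(1,\pi,\Ad)}{\zeta_F(2)}\prod_{v\in S}\kappa_{\cE_v}(\pi_v).
    \end{gather*}

\begin{thm}\label{thm:L}
Let $S$ be as in \S\,\ref{sec:L}, and let $\cE_S$ be any tuple with $\epsilon(\cE_S)=1$. Then
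    \[
    \lim_{x\to\infty}x^{-1}\cN(\cE_S,x)
    =\fC(\cE_S)\prod_{v\notin S}\sum_{\cE_v}\frac{\kappa_{\cE_v}(\pi_v)}{N(\ff_{\cE_v})}.
    \]
\end{thm}

\begin{rem}
The constant in Theorem \ref{thm:main} is exactly that of \cite{SW2}.
However, Waldspurger's formula is quoted there with the factor $|\Delta_F|^{-1}$, whereas the stated measures give $c_F|\Delta_F|^{-1/2}$, as in Lemma \ref{lem:Wald}.
We use the latter factor throughout, including for the terms with $\alpha_{E,S}(\phi)=0$.
For the same reason, the factor $2c_F^2|\Delta_F|^{1/2}$ in the formula for $L$-values \cite[Corollary 8]{SW2} should be $2c_F$, as in Theorem \ref{thm:L}.
There is no difference when $F=\Q$.
\end{rem}

\section{$L$-series attached to $S$-integers}\label{sec:series}

In this section and in \S\,\ref{sec:weighted} we fix $\cE_S$ with $\epsilon(\cE_S)=1$ and assume that $S$ is \emph{large}.
This means that $S$ also contains the places ramified over $\Q$, and that the ring $\fo_S$ of $S$-integers is a principal ideal domain.
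Implied constants may depend on $F$, $\pi$ and $S$.

Let $\psi=\otimes_v\psi_v$ be the standard character of $\A/F$, so that $\psi_v$ has conductor $\fo_v$ for $v\notin S$.
The Fourier transform is $\hat f(k)=\int f(x)\psi(kx)\dd x$, on $F_v$ for $v\notin S$ or on the ring $\A^S$ of adeles away from $S$.
For $k\in F_v^\times$, let $\gamma_v(k)$ be the Weil index of $x\mapsto\psi_v(kx^2)$.
By \cite{Weil}, it has absolute value $1$, depends only on $kF_v^{\times2}$, and satisfies
    \begin{gather}
    \int_{\fo_v}\psi_v(kx^2)\dd x=\gamma_v(k)|k|_v^{-\frac12}\qquad(v\notin S,\ |k|_v\geq1),\label{eq:gauss}\\
    \prod_v\gamma_v(k)=1\qquad(k\in F^\times).\label{eq:weil}
    \end{gather}

\subsection{The local factors}

Fix $v\notin S$ and drop it from the subscripts.
Extend the quadratic residue symbol $\leg{x}{v}$ from $\fo^\times$ to $F_v$ by zero.
Define functions $e_j$ on $F_v$ by $e_{-1}=0$, $e_0=\mathbf{1}_{\fo}$ and
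    \begin{equation}\label{eq:rec}
    e_j(x)=\leg{x}{v}^j+q\,e_{j-2}(\varpi^{-2}x)\qquad(j\geq1).
    \end{equation}
The power series $\ell(x,y)=\sum_{j\geq0}e_j(x)y^j$ is the local factor of Zagier's series.
For $x\in\fo$, the recursion says that
    \begin{equation}\label{eq:rec2}
    \ell(x,y)=\bigl(1-\leg{x}{v}y\bigr)^{-1}\ \text{ if $x\notin\varpi^2\fo$},
    \qquad \ell(\varpi^2x,y)=1+qy^2\ell(x,y).
    \end{equation}
Define functions $H_j=H_{v,j}$ and numbers $a_j=a_{v,j}$ by
    \begin{equation}\label{eq:H}
    \sum_{j\geq0}H_j(x)y^j=\ell(x,\alpha y)\,\ell(x,\alpha^{-1}y),\qquad
    \sum_{j\geq0}a_jy^j=\frac{1-y^2}{(1-\alpha y)(1-\alpha^{-1}y)}.
    \end{equation}
Thus $a_0=1$, and $a_j=\alpha^j+\alpha^{-j}$ for $j\geq1$.

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(1)] Let $x=\varpi^{2m}x_0$ with $m\geq0$ and $x_0\in\fo\setminus\varpi^2\fo$, and let $\eta$ be the quadratic character of $F_v^\times$ attached to $x$.
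There is a Laurent polynomial $p$, equal to $1$ if $m=0$, such that $p(\alpha)$ is real, $|p(\alpha)|\leq(2m+1)q^{m/4}$, and
    \[
    \sum_{j\geq0}H_j(x)q^{-j(\frac12+z)}
    =q^{-2mz}\,p(\alpha q^{-z})\,p(\alpha q^{z})\,L(\tfrac12+z,\pi_v\otimes\eta).
    \]
\item[(2)] We have $\sum_{j\geq0}\hat H_j(0)q^{-js}=L(2s,\pi_v,\Ad)/\zeta_{F_v}(2s+1)$.
\item[(3)] Both $f=H_j$ and $f=\hat H_j$ satisfy $f(ux)=\leg{u}{v}^jf(x)$ for $u\in\fo^\times$.
The function $\hat H_j$ is supported in $\varpi^{-j}\fo$, and $|\hat H_j|\leq(j+1)^2q^{j/4}$.
\item[(4)] If $|k|_v=q^j$, then $\hat H_j(k)=\gamma(k)\,a_j\,q^{-j/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $c=\leg{x_0}{v}q^{-1/2}$ and $u_m(y)=y^m+y^{m-2}+\dots+y^{-m}$, with $u_{-1}=0$.
Let $p=u_m-c\,u_{m-1}$. By \eqref{eq:rec2},
    \[
    \ell(x,q^{-\frac12}y)=\sum_{i=0}^{m-1}y^{2i}+\frac{y^{2m}}{1-cy}=\frac{y^mp(y)}{1-cy}.
    \]
Multiply the values at $y=\alpha q^{-z}$ and $y=\alpha^{-1}q^{-z}$, and note that $p$ is a real polynomial in $y+y^{-1}$.
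The bound follows from (L2).

(2) Put $J(y_1,y_2)=\int_{\fo}\ell(x,y_1)\ell(x,y_2)\dd x$, a formal power series.
Splitting $\fo$ into $\fo^\times$, $\varpi\fo^\times$ and $\varpi^2\fo$, we get from \eqref{eq:rec2}
    \[
    (1-y_1^2y_2^2)J(y_1,y_2)=\frac{(1-q^{-1})(1+y_1y_2)}{(1-y_1^2)(1-y_2^2)}
    +\frac{1+y_1^2J(y_1,0)+y_2^2J(y_2,0)}{q}.
    \]
Taking $y_2=0$ gives $J(y,0)=(1-y^2)^{-1}$. Substituting this back, we find
    \[
    J(y_1,y_2)=\frac{1-q^{-1}y_1y_2}{(1-y_1^2)(1-y_1y_2)(1-y_2^2)}.
    \]
Now put $y_1=\alpha q^{-s}$ and $y_2=\alpha^{-1}q^{-s}$.

(3) By induction, $e_j$ has the stated behavior under units and is invariant under translation by $\varpi^j\fo$.
The two terms in \eqref{eq:rec} have disjoint supports, so $\|e_j\|_2^2=1-q^{-1}+\|e_{j-2}\|_2^2$ for $j\geq1$.
Hence $\|e_j\|_2^2\leq j+1$.
The assertions now follow from $H_j=\sum_{i=0}^j\alpha^{2i-j}e_ie_{j-i}$, the Cauchy--Schwarz inequality and (L2).

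(4) For $0<i<j$, the product $e_ie_{j-i}$ is invariant under $\varpi^{j-1}\fo$, so its Fourier transform vanishes at $k$.
Thus $\hat H_j(k)=a_j\hat e_j(k)$, and we must show that $\hat e_j(k)=\gamma(k)q^{-j/2}$.
For $j=0$ this is \eqref{eq:gauss}.
For $j=1$ it is also \eqref{eq:gauss}, since $x$ has $1+\leg{x}{v}$ square roots modulo $\varpi$.
For $j\geq2$, the first term of \eqref{eq:rec} is invariant under $\varpi\fo$ and contributes nothing.
So $\hat e_j(k)=q^{-1}\hat e_{j-2}(\varpi^2k)$, and induction applies.
\end{proof}

\subsection{Definition and basic properties}

Put $U=\fo_S^\times$, $F_S=\prod_{v\in S}F_v$ and $G_S=F_S^\times/F_S^{\times2}$.
The unit theorem gives $[U:U^2]=2^{\#S}$, and $\#G_S=\prod_{v\in S}4|2|_v^{-1}=4^{\#S}$.
For $d\in F^\times$, write $|d|=\prod_{v\in S}|d|_v$, which is the norm of $d\fo_S$.
The letters $\fm$ and $\fn$ denote non-zero ideals of $\fo_S$, and $v(\cdot)$ is the valuation at $v$.

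Let $\Omega\in G_S$ be the square class which defines $\cE_S$, and put $\cD=(\fo_S\cap\Omega)/U^2$.
To $d\in\cD$ attach the algebra $E=F[y]/(y^2-d)$ and the ideal $\fm$ with $d\fo_S=\ff_E^S\fm^2$.
Since $\fo_S$ is a principal ideal domain, this is a bijection from $\cD$ onto the set of all pairs $(E,\fm)$ with $E\in X(\cE_S)$.

Let $H_\fn=\otimes_{v\notin S}H_{v,v(\fn)}$, a Schwartz function on $\A^S$. We define
    \begin{gather*}
    L(d,s)=\sum_{\fn}\frac{H_\fn(d)}{N(\fn)^s},\qquad
    \Lambda(d,z)=g(z)\,|d|^zL(d,\tfrac12+z),\\
    g(z)=Q^z\prod_{v\in S}L(\tfrac12+z,\pi_v\otimes\eta_{\cE_v}).
    \end{gather*}
By Lemma \ref{lem:local} (1) and (L2), the series converges absolutely for $\Re(s)>\frac54$, and
    \[
    \Lambda(d,z)=\bigl(QN(\ff_E^S)\bigr)^zL(\tfrac12+z,\pi\otimes\eta_E)
    \prod_{v\mid\fm}p_v(\alpha_vq_v^{-z})\,p_v(\alpha_vq_v^z).
    \]
By (L1) and \eqref{eq:sign}, this is an even entire function of $z$, bounded in vertical strips.
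Its central value is
    \begin{equation}\label{eq:central}
    \Lambda(d,0)=P(E,\fm)\,L(\tfrac12,\pi\otimes\eta_E),\qquad
    P(E,\fo_S)=1,\quad 0\leq P(E,\fm)\leq B(\fm),
    \end{equation}
where $P(E,\fm)=\prod_{v\mid\fm}p_v(\alpha_v)^2$ and $B(\fm)=N(\fm)^{1/2}\prod_{v\mid\fm}(2v(\fm)+1)^2$.

We use Poisson summation in the form of Tate's functional equation.
For a character $\omega$ of $G_S$ and for $f=H_\fn$ or $\hat H_\fn$, put
    \[
    Z(f,\omega,w)=\sum_{d\in F^\times/U^2}f(d)\,\omega(d)\,|d|^{-w}\qquad(\Re(w)>1).
    \]
Let $\Gamma(\omega,w)=\prod_{v\in S}\epsilon(w,\omega_v,\psi_v)L(1-w,\omega_v)/L(w,\omega_v)$.
On $\Re(w)\leq0$, this function is holomorphic and has polynomial growth in vertical strips.

\begin{lem}\label{lem:Tate}
The function $Z(H_\fn,\omega,w)$ continues meromorphically, has polynomial growth in vertical strips, and satisfies
    \[
    Z(H_\fn,\omega,w)=\Gamma(\omega,w)\,Z(\hat H_\fn,\omega,1-w).
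    \]
It is entire for $\omega\neq1$.
For $\omega=1$ its only possible pole is a simple one at $w=1$, with residue $4^{\#S}\rho\,\hat H_\fn(0)$, where $\rho=c_F\prod_{v\in S}(2c_v)^{-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local} (3), $H_\fn$ and $\hat H_\fn$ transform under $\prod_{v\notin S}\fo_v^\times$ by the same quadratic character $\mu$.
In particular $\hat H_\fn(0)=0$ unless $\mu=1$.
If $\omega\mu$ is non-trivial on $U$, both series vanish and the lemma holds.
Otherwise $\omega\otimes\mu$ extends to a quadratic Hecke character $\chi$, because $\A^\times=F^\times F_S^\times\prod_{v\notin S}\fo_v^\times$.
Decomposing $(\A^S)^\times$ into the cosets $d\prod_{v\notin S}\fo_v^\times$ with $d\in F^\times/U$, we obtain
    \[
    Z(f,\omega,w)=2^{\#S}\int_{(\A^S)^\times}f(x)\chi(x)|x|_\A^w\prod_{v\notin S}\mathrm{d}^\times x_v .
    \]
The functional equation is now Tate's global one divided by the local ones at $v\in S$ \cite{Tate}.
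The integral is $L^S(w,\chi)$ times a Laurent polynomial in finitely many $q_v^{-w}$.
When $\chi=1$, this polynomial takes the value $\hat f(0)$ at $w=1$, and $\zeta_F^S(w)$ has residue $c_F\prod_{v\in S}c_v^{-1}$.
This proves the remaining assertions.
\end{proof}

\subsection{The dual Dirichlet series}

For $r\in\fo_S\setminus\{0\}$ and a character $\omega$ of $G_S$, put
    \[
    \sD(r,\omega,w)=\sum_{n\in(\fo_S\setminus\{0\})/U^2}\omega(r/n)\,\hat H_{(n)}(r/n)\,|n|^{\frac12-w}.
    \]
By Lemma \ref{lem:local} (3), for $\Re(w)>\frac74$ this series has a convergent majorant independent of $r$.
The next lemma is the only place where we need cancellation in the dual sum.

\begin{lem}\label{lem:dual}
The function $\sD(r,\omega,w)$ continues holomorphically to $\Re(w)>\frac34$.
There is a constant $C>0$ such that $\sD(r,\omega,w)\ll(|r|\,|w|)^C$ for $\frac78\leq\Re(w)\leq2$.
\end{lem}

\begin{proof}
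Let $T=S\cup\{v\notin S: v\mid r\}$. For any fixed $c$ we have $c^{\#T}\ll|r|^{O(1)}$.
Write $n=n_1n_2$, where $n_1$ runs over fixed generators of the ideals supported in $T\setminus S$, and $n_2$ runs modulo $U^2$ over the non-zero elements of $\fo_S$ prime to $r$.
Put $k=r/n$.
For $v\notin T$ we have $|k|_v=q_v^{v(n)}$, so Lemma \ref{lem:local} (4) applies.
Together with \eqref{eq:weil} and Lemma \ref{lem:local} (3), it gives
    \[
    \omega(k)\hat H_{(n)}(k)=\hat H_{(n_1)}(r/n_1)\,\Theta_{n_1}(n_2)\,a(n_2)\,|n_2|^{-\frac12},
    \]
where
    \[
    a(n_2)=\prod_{v\notin T}a_{v,v(n_2)},\qquad
    \Theta_{n_1}(n_2)=\omega(k)\prod_{v\in T}\gamma_v(k)^{-1}\prod_{v\in T\setminus S}\leg{n_2}{v}^{v(n_1)}.
    \]
The factor $\Theta_{n_1}(n_2)$ has absolute value $1$ and depends on $n_2$ only through its class in $G_T$.
It is therefore a linear combination of the $4^{\#T}$ characters $\xi$ of $G_T$, with coefficients of absolute value at most $1$.

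The sum $\sum_{n_2}\xi(n_2)a(n_2)|n_2|^{-w}$ vanishes unless $\xi$ is trivial on $U$.
In that case, $(n_2)\mapsto\xi(n_2)$ is a quadratic ray class character $\chi$, unramified outside $T$, whose conductor has norm $\ll|r|$.
By \eqref{eq:H}, the sum then equals
    \[
    2^{\#S}L^T(w,\pi\otimes\chi)/\zeta_F^T(2w).
    \]
By (L1), this is holomorphic for $\Re(w)>\frac12$.
It is $\ll(|r|\,|w|)^{O(1)}$ in the stated strip, since the inverse of each finite Euler factor in $T$ is bounded there by a constant.
Finally, the sum over $n_1$ converges absolutely for $\Re(w)>\frac34$, because
    \[
    \sum_{n_1}|\hat H_{(n_1)}(r/n_1)|\,|n_1|^{\frac12-\Re(w)}
    \leq\prod_{v\in T\setminus S}\sum_{j\geq0}(j+1)^2q_v^{j(\frac34-\Re(w))}.
    \]
For $\Re(w)\geq\frac78$, the right side is at most $c^{\#T}$ with an absolute constant $c$.
\end{proof}

\section{Proof of the mean value theorems}\label{sec:proof}

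\subsection{The mean value over all $S$-integers}\label{sec:weighted}

Put $\cM(x)=\sum_{d\in\cD,\,|d|<x}\Lambda(d,0)$.

\begin{thm}\label{thm:weighted}
If $S$ is large and $\epsilon(\cE_S)=1$, then $\lim_{x\to\infty}x^{-1}\cM(x)=\fC(\cE_S)$.
\end{thm}

\begin{proof}
We write $\int_{(\sigma)}$ for the integral over the vertical line of real part $\sigma$, divided by $2\pi\sqrt{-1}$.
Fix $W\in C_c^\infty(\R_{>0})$ and put $\tilde W(w)=\int_0^\infty W(y)y^{w-1}\dd y$.
This function is entire and decays rapidly in vertical strips.
Let $A=C+3$, with $C$ as in Lemma \ref{lem:dual}.
We claim that, for $\Re(z)=A$ and $x\geq1$,
    \begin{multline}\label{eq:key}
    \sum_{d\in\cD}W\Bigl(\frac{|d|}{x}\Bigr)|d|^zL(d,\tfrac12+z)\\
    =\rho\,\tilde W(1+z)\,x^{1+z}\,\frac{L^S(1+2z,\pi,\Ad)}{\zeta_F^S(2+2z)}+O_W\bigl(x^{\frac78}|z|^{O(1)}\bigr).
    \end{multline}

The sum over $d$ is finite.
By Mellin inversion and the orthogonality of the characters of $G_S$, it equals
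    \[
    4^{-\#S}\sum_{\fn}N(\fn)^{-\frac12-z}\sum_\omega\omega(\Omega)\int_{(A+2)}\tilde W(w)\,x^wZ(H_\fn,\omega,w-z)\dd w .
    \]
For each $\fn$, move the contour to $\Re(w)=2$.
By Lemma \ref{lem:Tate} and Lemma \ref{lem:local} (2), the residues at $w=1+z$ add up to the main term of \eqref{eq:key}.

On the new line, apply the functional equation and expand $Z(\hat H_\fn,\omega,1+z-w)$ as a sum over $k\in F^\times/U^2$.
Only $k\in\fn^{-1}$ contribute.
Each such pair $(\fn,k)$ can be written uniquely as $((n),r/n)$, where $r$ runs over fixed generators of the non-zero ideals of $\fo_S$ and $n\in(\fo_S\setminus\{0\})/U^2$.
Then
    \[
    N(\fn)^{-\frac12-z}|k|^{w-z-1}=|r|^{w-z-1}|n|^{\frac12-w}.
    \]
All sums converge absolutely, and the remainder is
    \[
    4^{-\#S}\sum_\omega\omega(\Omega)\int_{(2)}\tilde W(w)\,x^w\,\Gamma(\omega,w-z)\sum_r|r|^{w-z-1}\sD(r,\omega,w)\dd w .
    \]
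By Lemma \ref{lem:dual} and the choice of $A$, the $r$-th term is $\ll|r|^{-2}|w|^C$ throughout $\frac78\leq\Re(w)\leq2$.
In this strip $\Gamma(\omega,w-z)$ is holomorphic and $\ll(|w|\,|z|)^{O(1)}$.
Moving the contour to $\Re(w)=\frac78$ proves \eqref{eq:key}.

Since $\Lambda(d,z)$ is even, Cauchy's theorem gives
    \[
    \Lambda(d,0)=2\int_{(A)}g(z)\,|d|^zL(d,\tfrac12+z)\,e^{z^2}\frac{\mathrm{d}z}{z}.
    \]
We therefore multiply \eqref{eq:key} by $2g(z)e^{z^2}/z$ and integrate.
By (L1), $g$ is holomorphic and bounded on $-\theta\leq\Re(z)\leq A$ for some $0<\theta<\frac18$.
By (L2), we may move the integral of the main term to $\Re(z)=-\theta$, crossing only the pole at $z=0$.
As $2\rho\,g(0)L^S(1,\pi,\Ad)/\zeta_F^S(2)=\fC(\cE_S)$, we obtain
    \[
    \sum_{d\in\cD}W\Bigl(\frac{|d|}{x}\Bigr)\Lambda(d,0)=\fC(\cE_S)\,\tilde W(1)\,x+O_W(x^{1-\theta}).
    \]
By \eqref{eq:central} and (L3), we have $\Lambda(d,0)\geq0$.
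Approximating the characteristic function of $[\frac12,1)$ from above and below by such $W$, we get $\cM(x)-\cM(x/2)=(\frac12\fC(\cE_S)+o(1))x$.
Summation over $x,x/2,x/4,\dots$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}

Suppose first that $S$ is large.
Recall that $|d|=N(\ff_E^S)N(\fm)^2$.
The terms of $\cM(x)$ with $\fm=\fo_S$ add up to $\cN(\cE_S,x)$, so \eqref{eq:central} and (L3) give
    \begin{align*}
    0\leq\cM(x)-\cN(\cE_S,x)
    &\leq\sum_{\fm\neq\fo_S}B(\fm)\,\cN\bigl(\cE_S,x/N(\fm)^2\bigr)\\
    &\leq\sum_{\fm\neq\fo_S}B(\fm)\,\cM\bigl(x/N(\fm)^2\bigr).
    \end{align*}
The sum $\beta_S=\sum_{\fm\neq\fo_S}B(\fm)N(\fm)^{-2}$ converges, and it tends to $0$ as $S$ exhausts the places of $F$.
By Theorem \ref{thm:weighted}, $x^{-1}\cM(x)$ is bounded and tends to $\fC(\cE_S)$.
Dominated convergence shows that every limit point of $x^{-1}\cN(\cE_S,x)$, as $x\to\infty$, lies between $(1-\beta_S)\fC(\cE_S)$ and $\fC(\cE_S)$.

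Now let $S$ be as in the theorem, and take a large set $T\supset S$.
Sorting the algebras $E$ by their completions at $T\setminus S$, we have
    \[
    \cN(\cE_S,x)=\sum_{\cE_T}\cN\Bigl(\cE_T,\ x\prod_{v\in T\setminus S}N(\ff_{\cE_v})^{-1}\Bigr).
    \]
Here $\cE_T$ runs over the finitely many extensions of $\cE_S$, all of which have $\epsilon(\cE_T)=1$.
Hence every limit point of $x^{-1}\cN(\cE_S,x)$ lies between $(1-\beta_T)\fC_T$ and $\fC_T$, where
    \[
    \fC_T=\sum_{\cE_T}\fC(\cE_T)\prod_{v\in T\setminus S}N(\ff_{\cE_v})^{-1}
    =\fC(\cE_S)\prod_{v\in T\setminus S}\sum_{\cE_v}\frac{\kappa_{\cE_v}(\pi_v)}{N(\ff_{\cE_v})}.
    \]
Letting $T$ exhaust the places of $F$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $L(\frac12,\pi)=0$, every term vanishes by Lemma \ref{lem:Wald}, and so does the right side.
We may thus assume $L(\frac12,\pi)\neq0$, which forces $\epsilon(\frac12,\pi)=1$.

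For $v\in S$, the linear form $\alpha_{\cE_v}(\cdot,\phi_v)$ on $\pi_v$ is non-zero and $\cE_v^\times$-invariant.
By the theorem of Tunnell and Saito (\cite{Tun}, \cite{Sai}; see also \cite[Theorem 1.3]{YZZ}), the existence of such a form implies
    \[
    \epsilon(\tfrac12,\pi_v)\,\epsilon(\tfrac12,\pi_v\otimes\eta_{\cE_v})=\eta_{\cE_v}(-1)\,\epsilon(D_v),
    \]
where $\epsilon(D_v)$ is $1$ if $D_v$ is split and $-1$ otherwise.
Since $D$ and $\pi$ are unramified outside $S$, the product over $v\in S$ gives $\epsilon(\cE_S)=\epsilon(\frac12,\pi)=1$.
So Theorem \ref{thm:L} applies.

Every algebra in $X(\cE_S)$ embeds in $D$, because it does so at all places.
Hence $X(D,\cE_S)$ is a set of representatives for $X(\cE_S)$.
On this set, Lemma \ref{lem:Wald} shows that $L(1,\eta_E)^2\alpha_{E,S}(\phi)^{-1}|\cP_E(\phi)|^2$ is $L(\frac12,\pi\otimes\eta_E)$ times a constant.
The product of that constant with $\fC(\cE_S)$ is
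    \[
    L(\tfrac12,\pi)\,\frac{2c_F^2}{|\Delta_F|^{\frac12}}\prod_{v\in S}\frac{L(1,\eta_{\cE_v})}{2c_vL(\frac12,\pi_v)}.
    \]
Theorem \ref{thm:L} and \eqref{eq:euler} now give the case $t=1$.
By partial summation, $x^{-1}\sum_{n<x}b_n\to c$ implies $x^{-t}\sum_{n<x}n^{t-1}b_n\to c/t$ for every $t>0$.
This gives the general case. \qed

\begin{thebibliography}{CST}

\bibitem[Alt]{Alt} S. A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula: 1. Poisson summation and isolation of special representations}, Compos. Math. \textbf{151} (2015), 1791--1820.

\bibitem[BB]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. \textbf{174} (2011), 581--605.

\bibitem[BFH]{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{Sums of twisted $\GL(3)$ automorphic $L$-functions}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 131--162.

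\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem[DW]{DW} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988), 116--138.

\bibitem[FH]{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem[Guo]{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\GL(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[II]{II} A. Ichino and T. Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. \textbf{19} (2010), 1378--1425.

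\bibitem[Iwa]{Iwa} H. Iwaniec, \emph{On the order of vanishing of modular $L$-functions at the critical point}, S\'em. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 365--376.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[KL]{KL} C. I. Kuan and D. Lesesvre, \emph{Quadratic twists of central values for $\GL(3)$}, arXiv:2003.06645.

\bibitem[Li]{Li} J. Li, \emph{Determination of a $\GL_2$ automorphic cuspidal representation by twists of critical $L$-values}, J. Number Theory \textbf{123} (2007), 255--289.

\bibitem[Qiu]{Qiu} Y. Qiu, \emph{The Whittaker period formula on metaplectic $\mathrm{SL}_2$}, arXiv:1308.2353.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

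\bibitem[Sai]{Sai} H. Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. \textbf{85} (1993), 99--108.

\bibitem[She]{Shen} Q. Shen, \emph{The first moment of quadratic twists of modular $L$-functions}, arXiv:2103.12284.

\bibitem[Sou]{Sou} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. \textbf{152} (2000), 447--488.

\bibitem[SW1]{SW1} M. Suzuki and S. Wakatsuki, \emph{Zeta functions and nonvanishing theorems for toric periods on $\GL_2$}, arXiv:2005.02017.

\bibitem[SW2]{SW2} M. Suzuki and S. Wakatsuki, \emph{Explicit mean value theorems for toric periods and automorphic $L$-functions}, with an appendix by M. Suzuki, S. Wakatsuki and S. Yokoyama, arXiv:2103.04589.

\bibitem[Tat]{Tate} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, Algebraic number theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

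\bibitem[Tun]{Tun} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem[Wei]{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, Princeton Univ. Press, 2013.

\bibitem[Zag]{Zag} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
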